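\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}

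\begin{document}

\title{Rigidity and the moduli of foliations on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreatta and Goren identified the moduli spaces of turbulent foliations on an abelian surface with components of a Quot scheme. We give a short proof of their theorem from the rigidity lemma. It applies to every polarization and accounts for every component. We also obtain their criterion for $p$-closedness from a single identity between vector fields, and find all the polar divisors of $p$-closed foliations, including in the supersingular case that they left open.
\end{abstract}

\maketitle

\section*{Introduction}

The tangent bundle of a torus is trivial, so a smooth foliation on a torus can be studied through the map that sends a point to the tangent space of its leaf. Ghys \cite{Ghys} classified the smooth foliations of codimension one on compact complex tori. Apart from the translation-invariant ones there are only the turbulent ones, which are built from a meromorphic differential on a quotient elliptic curve. Brunella \cite{Brunella} went on to treat singular foliations, and Lo Bianco--Pereira \cite{LBP} studied higher codimension.

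In characteristic $p$ one also wants to know which foliations are stable under $p$-th powers, since these give rise to purely inseparable quotients \cite{Ekedahl}. For abelian surfaces, Andreatta and Goren \cite{AG} recently established the classification, determined the moduli spaces, and examined this question. Our aim is to give simpler proofs of these results, above all of the theorem on moduli \cite[Theorem 2.2.2]{AG}. We do not revisit their applications to quotient surfaces and Kummer surfaces.

\medskip

\noindent Let $A$ be an abelian surface over an algebraically closed field $k$. By a {\bf smooth foliation} we mean a line subbundle $\scrF\subset\calT_A$; in rank one there is no integrability condition to impose. It is {\bf linear} if it is invariant under translations, and {\bf turbulent} otherwise. In characteristic $p>0$ it is {\bf $p$-closed} if it contains the $p$-th power of each of its local sections.

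\medskip

\noindent{\bf Description of the results.} There are two sections, one on individual foliations and one on families.

\medskip

\noindent\textit{\S1. Individual foliations.} A smooth foliation amounts to a morphism $A\to\PP^1$. We prove the form of the rigidity lemma that we need and deduce the classification (Theorem~\ref{thm:class}): turbulent foliations correspond to pairs $(E,f)$, with $E\subset A$ an elliptic curve and $f$ a non-constant function on $Y=A/E$.

In characteristic $p$ we compute the $p$-th power of a generator of the foliation. After a normalization, $p$-closedness becomes one of the three equations below, and the pair $(A,E)$ decides which (Corollary~\ref{cor:criterion}). Here $\scrC$ is the Cartier operator of $Y$ and $\omega$ is a nonzero regular differential on $Y$. The possible poles of $f$ are given by Theorem~\ref{thm:poles}:

\medskip

\noindent{\bf Theorem.} \textit{Let $\delta=\sum n_Q[Q]$ be an effective divisor of degree $d\geq2$ on $Y$.}
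\begin{enumerate}
\item \textit{The equation $\scrC(f\omega)=f\omega$ has a solution with polar divisor $\delta$ if and only if $\delta$ is reduced and, when $p=2$, $d$ is even.}
\item \textit{The equation $\scrC(f\omega)=0$ has such a solution if and only if no $n_Q$ is congruent to $1$ modulo $p$ and, when $Y$ is supersingular, $\delta$ is not twice a point.}
\item \textit{For $Y$ supersingular, the equation $\scrC(f\omega)=-\omega$ has such a solution if and only if no $n_Q$ is congruent to $1$ modulo $p$.}
\end{enumerate}

\medskip

\noindent Parts (1) and (2) are \cite[Theorems 1.9.4 and 1.9.1]{AG}. Their delicate point is a double pole on a supersingular curve. It is handled there by a congruence for the Legendre family and Igusa's theorem on the Hasse polynomial, and here by the residue theorem. Part (3) completes \cite[Theorem 1.9.5]{AG}, which produces certain divisors divisible by $p$ when $p>2$, and answers the question left in \cite[Remark 1.9.6]{AG}.

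\medskip

\noindent\textit{\S2. Families.} Here the characteristic is arbitrary. Fix any ample divisor $H$ on $A$, and let $\Quot^{P,\circ}$ be the scheme of invertible quotients of $\calT_A$ with Hilbert polynomial $P$. For $d\geq2$, let $\WW^\circ_{Y,d}$ be the variety of pairs $(\delta,f)$, where $f$ is a function of degree $d$ on $Y=A/E$ and $\delta$ is its polar divisor. Sending such a pair to its foliation defines a morphism
\[
\rho\colon\WW^\circ_{Y,d}\longrightarrow\Quot^{P,\circ},\qquad P(t)=\tfrac12(H^2)\,t^2+d\,(E\cdot H)\,t .
\]
The main theorem (Theorem~\ref{thm:main}) is the following.

\medskip

\noindent{\bf Theorem.} \textit{The morphism $\rho$ is an isomorphism of schemes onto a connected component of $\Quot^{P,\circ}$. That component is smooth, irreducible and $2d$-dimensional. Each geometric fiber of its projection to $\Sym^dY$ is an affine $d$-space with finitely many hyperplanes removed.}

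\medskip

\noindent Andreatta and Goren prove this for a polarization adapted to $E$, and we know of no other proof. They pass to the reduced subscheme of the component and show that the homomorphism $A\to A^\vee$ attached to the universal quotient is constant there. Using the classification, they then split a theta group and descend the quotient to $Y$. Finally they compute tangent spaces to see that the component was reduced to begin with. The rigidity lemma holds over a non-reduced base, and one application of it to $A\times S\to Y\times S$, with $S$ the component itself, replaces all of these steps. It also gives the description of the whole moduli space that is anticipated in the introduction of \cite{AG} (Corollary~\ref{cor:all}):

\medskip

\noindent{\bf Corollary.} \textit{The scheme of all smooth foliations on $A$ is}
\[
\coprod_P\Quot^{P,\circ}\;\cong\;\PP^1\;\sqcup\coprod_{E\subset A,\ d\geq2}\WW^\circ_{A/E,\,d}.
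\]

\noindent\textit{Remark.} The proof of the main theorem uses only \S\S\ref{sec:maps}, \ref{sec:rigidity} and~\ref{sec:W}. No result of \cite{AG} enters any of our proofs, but the spaces $\WW^\circ_{Y,d}$ and several elementary steps are taken from that paper, as we indicate where they occur.

\section{Smooth foliations and $p$-closed foliations on an abelian surface}

Unless we say otherwise, schemes are of finite type over $k$ and points are closed points. An elliptic curve in $A$ is an abelian subvariety of dimension one.

\subsection{Foliations as maps to the line}\label{sec:maps}
A basis $\omega_0,\omega_1$ of $H^0(A,\Omega^1_A)$ trivializes $\calT_A$. For a scheme $S$, an invertible quotient $\calN$ of the pullback of $\calT_A$ to $A\times S$ is therefore given by $s_0\omega_0+s_1\omega_1$, where $s_0,s_1$ are generating sections of $\calN$. Thus such quotients, up to isomorphism, are the same as morphisms
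\[
\Phi=(s_0:s_1)\colon A\times S\longrightarrow\PP^1,\qquad \calN=\Phi^*\calO(1).
\]
We call $\Phi$ the {\bf classifying morphism}. A change of basis composes it with an automorphism of $\PP^1$. A smooth foliation $\scrF$ is linear exactly when the classifying morphism of $\calT_A/\scrF$ is constant.

Let $E\subset A$ be an elliptic curve and $\tau\colon A\to Y=A/E$ the quotient map. It is smooth and projective with connected fibers, so $\tau_*\calO_A=\calO_Y$. For each $E$ we fix a nonzero regular differential $\omega$ on $Y$ and complete $\tilde\omega_Y=\tau^*\omega$ to a basis $\tilde\omega_Y,\tilde\omega_E$. Whenever $E$ is given, classifying morphisms refer to this {\bf adapted basis}. We regard $f\in k(Y)$ as the morphism $(f:1)\colon Y\to\PP^1$. Then $f\circ\tau$ classifies the smooth foliation annihilated by
\begin{equation}\label{eq:eta}
\eta=\tau^*(f\omega)+\tilde\omega_E .
\end{equation}

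Let $\delta$ be an effective divisor of degree $d\geq2$ on $Y$. The functions with polar divisor $(f)_\infty=\delta$ form the set
\begin{equation}\label{eq:RR}
H^0(Y,\calO(\delta))\;\smallsetminus\bigcup_{Q\in\supp\delta}H^0(Y,\calO(\delta-[Q])).
\end{equation}
By Riemann--Roch this is the complement of finitely many hyperplanes in a vector space of dimension $d$. In particular it is not empty.

\subsection{The rigidity lemma}\label{sec:rigidity}
The next statement is a version of the classical rigidity lemma; see \cite[\S4]{MumfordAV}, and \cite[Proposition 6.1]{GIT} or \cite[\S4.4]{Brion} for versions over schemes. We include the proof. The base need not be reduced.

\begin{lem}\label{lem:rigid}
Let $\pi\colon X\to T$ be a flat projective morphism with integral fibers, such that $T$ is connected and $\pi_*\calO_X=\calO_T$. If a morphism $\Phi\colon X\to\PP^1$ is constant on one fiber, then $\Phi=\Psi\circ\pi$ for a unique morphism $\Psi\colon T\to\PP^1$.
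\end{lem}

\begin{proof}
For $t\in T$, the inverse image in $X_t$ of a general point of $\PP^1$ is an effective Cartier divisor, and it is empty if and only if $\Phi$ is constant on $X_t$. Its Hilbert polynomial is the difference of those of $\calO_{X_t}$ and $\Phi^*\calO(-1)|_{X_t}$, so by flatness it does not depend on $t$. Hence $\Phi$ is constant on every fiber.

It follows that the two open sets $U_c=T\smallsetminus\pi(\Phi^{-1}(c))$, for $c=0,\infty$, cover $T$. On $\pi^{-1}(U_c)$ the morphism $\Phi$ maps to the affine line $\PP^1\smallsetminus\{c\}$, so it is a regular function. As $\pi_*\calO_X=\calO_T$, it comes from a unique regular function on $U_c$. Over $U_0\cap U_\infty$ these two functions are inverse to each other, because their pullbacks are, and so they define $\Psi$. Since $\pi$ is surjective, any $\Psi$ with $\Phi=\Psi\circ\pi$ maps $U_c$ into $\PP^1\smallsetminus\{c\}$, and must be the one just constructed.
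\end{proof}

\subsection{Classification}
The following is \cite[Theorems 1.4.1 and 1.4.2]{AG}; over $\mathbb{C}$ it is due to Ghys \cite{Ghys}. The construction of $E$ is the usual argument about the fibers of a morphism from an abelian variety, cf.\ \cite[Proposition 2.20]{EvdGM}.

\begin{thm}\label{thm:class}
Formula \eqref{eq:eta} gives a bijection from the set of pairs $(E,f)$, with $E\subset A$ an elliptic curve and $f\in k(A/E)$ non-constant, to the set of turbulent foliations on $A$. The foliation attached to $(E,f)$ satisfies $\scrF\cong\calO_A(-\tau^*(f)_\infty)$.
\end{thm}

\begin{proof}
Let $\Phi\colon A\to\PP^1$ be non-constant. Its fiber through $0$ is a divisor; let $C$ be a reduced irreducible component of it that contains $0$. Apply Lemma~\ref{lem:rigid} to the projection $C\times A\to A$ and the morphism $(c,z)\mapsto\Phi(c+z)$, which is constant on $C\times\{0\}$. We obtain $\Phi(c+z)=\Phi(z)$ for all $c\in C$ and $z\in A$. In particular $\Phi(c'-c)=\Phi(c')=\Phi(0)$ for $c,c'\in C$. The irreducible set $C-C$ thus lies in the fiber and contains $C$, so it equals $C$. Therefore $C$ is an elliptic curve $E\subset A$. Applying the lemma to $\tau$ gives $\Phi=f\circ\tau$.

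Conversely, if $f$ is non-constant then so is $f\circ\tau$, and its fiber through $0$ is a finite union of cosets of $E$. So the foliation determines $E$, and then $f$. Finally, $\det\calT_A$ is trivial, whence $\scrF\cong\Phi^*\calO(-1)$.
\end{proof}

\subsection{The Cartier operator on a curve}\label{sec:cartier}
For the rest of this section $k$ has characteristic $p>0$. Put $K=k(Y)$ and choose $u\in K$ with $du\neq0$. Every rational differential on $Y$ has a unique expression $\nu=\sum_{i=0}^{p-1}g_i^pu^i\,du$ with $g_i\in K$, and the {\bf Cartier operator} is defined by $\scrC(\nu)=g_{p-1}\,du$. It is independent of $u$, additive, and satisfies $\scrC(g^p\nu)=g\,\scrC(\nu)$. We use the following classical facts \cite{Cartier,Seshadri}.
\begin{itemize}
\item We have $\scrC(\nu)=0$ if and only if $\nu=dg$ for some $g\in K$, and $\scrC(\nu)=\nu$ if and only if $\nu=dg/g$ for some $g\in K^\times$.
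\item In terms of a uniformizer $t$ at a point,
\begin{equation}\label{eq:local}
\scrC\Big(\sum_i c_i\,t^i\,\frac{dt}{t}\Big)=\sum_i c_{pi}^{1/p}\,t^i\,\frac{dt}{t}.
\end{equation}
\item For every $k$-derivation $D$ of $K$,
\begin{equation}\label{eq:duality}
\langle D,\scrC(\nu)\rangle^p=\langle D^p,\nu\rangle-D^{p-1}\langle D,\nu\rangle .
\end{equation}
\end{itemize}
An elliptic curve is supersingular if and only if $\scrC$ kills its regular differentials. By \eqref{eq:duality}, it is equivalent that its regular vector fields have $p$-th power zero.

\subsection{$p$-closed foliations}\label{sec:pclosed}
Fix $E\subset A$, and let $\partial,\varepsilon$ be the basis of $H^0(A,\calT_A)=\Lie(A)$ dual to $\tilde\omega_Y,\tilde\omega_E$. These vector fields commute. We view $K$ as a subfield of $k(A)$; then $\partial g=dg/\omega$ and $\varepsilon g=0$ for $g\in K$. Since $\varepsilon^p$ also kills $K$, there are $a,b,h\in k$ with
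\[
\varepsilon^p=a\varepsilon,\qquad \partial^p=h\partial+b\varepsilon .
\]
The field $\varepsilon$ spans $\Lie(E)$ and the image of $\partial$ spans $\Lie(Y)$. So $a=0$ means that $E$ is supersingular, and $h=0$ that $Y$ is.

The next proposition is an application of Jacobson's formula, similar to the familiar computation of the $p$-curvature of a connection of rank one. For a criterion that applies to arbitrary derivations in two variables, see Mitsui--Sato \cite{MS}.

\begin{prop}\label{prop:ode}
The foliation attached to $(E,f)$ is $p$-closed if and only if
\begin{equation}\label{eq:ode}
\partial^{p-1}f-hf+af^p-b=0,
\end{equation}
or equivalently $\scrC(f\omega)=(a^{1/p}f-b^{1/p})\,\omega$.
\end{prop}

\begin{proof}
At the generic point the foliation is spanned by $D=\partial-f\varepsilon$. It is saturated in $\calT_A$, and Hochschild's formula $(gD)^p=g^pD^p+(gD)^{p-1}(g)D$ holds for $g\in k(A)$ \cite[Theorem 25.5]{Matsumura}. So the foliation is $p$-closed if and only if $D^p\in k(A)D$.

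Jacobson's formula \cite[Chapter V, \S7]{Jacobson} states that, in an associative $k$-algebra, $(v+w)^p=v^p+w^p+\sum_{i=1}^{p-1}\sigma_i$, where $i\sigma_i$ is the coefficient of $\lambda^{i-1}$ in $\ad(\lambda v+w)^{p-1}(v)$. Take $v=-f\varepsilon$ and $w=\partial$. As $\varepsilon$ is $K$-linear, we have $v^p=-af^p\varepsilon$ and $[\lambda v+w,g\varepsilon]=(\partial g)\varepsilon$ for $g\in K$. Hence $\sigma_1=-(\partial^{p-1}f)\varepsilon$, the other $\sigma_i$ vanish, and
\[
D^p=hD-\big(\partial^{p-1}f-hf+af^p-b\big)\,\varepsilon .
\]
Since $D$ and $\varepsilon$ are linearly independent over $k(A)$, this proves the first criterion. The second follows from \eqref{eq:duality}, which gives $(\scrC(f\omega)/\omega)^p=hf-\partial^{p-1}f$.
\end{proof}

Without changing $\tilde\omega_Y$, we may replace $\varepsilon$ by $\lambda\varepsilon$ with $\lambda\in k^\times$, which turns $(a,b)$ into $(\lambda^{p-1}a,\lambda^{-1}b)$. We may also replace $\partial$ by $\partial+c\varepsilon$ with $c\in k$, which turns $b$ into $b+ac^p-hc$. The latter change can make $b$ zero unless $a=h=0$. So there is an adapted basis for which $(a,b)$ is $(1,0)$, $(0,0)$ or $(0,1)$, with $h=0$ in the last case. We call such a basis {\bf normalized}. Proposition~\ref{prop:ode} and \S\ref{sec:cartier} now give the criterion of \cite[Proposition 1.8.3]{AG}.

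\begin{cor}\label{cor:criterion}
In a normalized basis, the condition for the foliation attached to $(E,f)$ to be $p$-closed is the following.
\begin{enumerate}
\item If $(a,b)=(1,0)$, that is, if $E$ is ordinary: $\scrC(f\omega)=f\omega$, i.e.\ $f\omega=dg/g$ for some $g\in K^\times$.
\item If $(a,b)=(0,0)$: $\scrC(f\omega)=0$, i.e.\ $f\omega=dg$ for some $g\in K$.
\item If $(a,b)=(0,1)$: $\scrC(f\omega)=-\omega$. Here $\omega=du$ for some $u\in K$, and the solutions are the functions $f=-u^{p-1}+\sum_{i=0}^{p-2}g_i^pu^i$ with $g_i\in K$. \qed
\end{enumerate}
\end{cor}

\begin{rmk}\label{rmk:cases}
Case (3) occurs exactly when $E$ and $Y$ are supersingular and the $p$-th power map of $\Lie(A)$ is nonzero. In \cite{AG} the cases are named according to the order $n$ of the class of $A$ in $\operatorname{Ext}^1(Y,E)$. Their Case I is $p\nmid n$. There is a homomorphism $r\colon A\to E$ with $r|_E=[n]$, and if $p\nmid n$ then $\ker(dr)$ is a complement to $\Lie(E)$ stable under $p$-th powers. Taking $\partial$ in it makes $b=0$, so Case I with $E$ supersingular falls under (2). Their cases with $E$ ordinary fall under (1). Formula \eqref{eq:duality} also holds for closed forms on $A$, and gives $\scrC(\tilde\omega_E)=b^{1/p}\tilde\omega_Y+a^{1/p}\tilde\omega_E$. So their bases in normal form are normalized in our sense, and the normal form they assign to Case $\mathrm{II}_{\mathrm{ssg}}$ is that of (3).
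\end{rmk}

\subsection{Polar divisors of $p$-closed foliations}
We begin with a double pole on a supersingular curve. The statement is known; see the proof of \cite[Theorem 1.9.1]{AG}. The sum of residues used below is modeled on the classical pairing of differentials of the second kind.

\begin{lem}\label{lem:residue}
If $Y$ is supersingular, no exact differential on $Y$ has polar divisor $2[Q]$.
\end{lem}

\begin{proof}
Suppose that $dg$ does. At each point $R$, expand $g$ in a uniformizer $t$ and write $g=g_R+w_R^p$ in $k(\!(t)\!)$, where no exponent occurring in $g_R$ is divisible by $p$. Then $\ord_R(g_R)=\ord_R(dg)+1$, so $g_R$ is regular for $R\neq Q$ and $g_Q$ has a simple pole. Since $\omega$ is exact, so is $w_R^p\omega$, and therefore $\Res_R(g\omega)=\Res_R(g_R\omega)$. Thus $g\omega$ has exactly one nonzero residue, contrary to the residue theorem.
\end{proof}

\begin{thm}\label{thm:poles}
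Let $\delta=\sum n_Q[Q]$ be an effective divisor of degree $d\geq2$ on $Y$.
\begin{enumerate}
\item The equation $\scrC(f\omega)=f\omega$ has a solution with $(f)_\infty=\delta$ if and only if $\delta$ is reduced and, when $p=2$, $d$ is even.
\item The equation $\scrC(f\omega)=0$ has such a solution if and only if no $n_Q$ is congruent to $1$ modulo $p$ and, when $Y$ is supersingular, $\delta$ is not twice a point.
\item For $Y$ supersingular, the equation $\scrC(f\omega)=-\omega$ has such a solution if and only if no $n_Q$ is congruent to $1$ modulo $p$.
\end{enumerate}
\end{thm}

\begin{proof}
Apart from Lemma~\ref{lem:residue}, the arguments for (1) and (2) are essentially those of \cite[\S1.9]{AG}.

(1) The poles of $dg/g$ are simple, and lie at the points where the order of $g$ is prime to $p$. If there is a solution, then $\delta=[Q_1]+\dots+[Q_d]$ is therefore reduced, and there are integers $m_1,\dots,m_d$ prime to $p$ whose sum is divisible by $p$. For $p=2$ this forces $d$ to be even. Conversely, under the stated conditions there are integers $m_1,\dots,m_d$ prime to $p$ with sum zero: use pairs $(1,-1)$, and one triple $(1,1,-2)$ if $d$ is odd. As $\Pic^0(Y)$ is $p$-divisible, some function $g$ has divisor $\sum m_i[Q_i]-p\delta'$ for a divisor $\delta'$. Then $dg/g$ has polar divisor $\delta$.

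(2) If $n_Q\equiv1\pmod p$, then by \eqref{eq:local} the leading term of $f\omega$ at $Q$ produces a pole of $\scrC(f\omega)$. So the congruence condition is necessary, both here and in (3). Assume from now on that it holds; in particular $n_Q\geq2$ on $\supp\delta$.

If $\delta$ is not twice a point, the divisor $\sum_{Q\in\supp\delta}(n_Q-1)[Q]$ has degree at least $2$. By \eqref{eq:RR} it is the polar divisor of a function $g$. Its nonzero multiplicities are prime to $p$, so $dg$ has polar divisor $\delta$.

For $\delta=2[Q]$, choose $x\in K$ with $(x)_\infty=2[Q]$. By the residue theorem $x\omega$ has no residue at $Q$. So \eqref{eq:local} shows that $\scrC(x\omega)$ is regular everywhere, say
\[
\scrC(x\omega)=\gamma\omega,\qquad\gamma\in k .
\]
If $Y$ is ordinary, then $\scrC(\omega)=h^{1/p}\omega\neq0$ and $f=x-\gamma^p/h$ is a solution. If $Y$ is supersingular, there is no solution by Lemma~\ref{lem:residue}; in particular $\gamma\neq0$.

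(3) Choose $Q\in\supp\delta$, and let $x$ and $\gamma\neq0$ be as above. The function $f_0=-\gamma^{-p}x$ satisfies $\scrC(f_0\omega)=-\omega$ and has polar divisor $2[Q]\leq\delta$. If $\delta=2[Q]$ we are done. Otherwise (2) provides $f_1$ with $\scrC(f_1\omega)=0$ and $(f_1)_\infty=\delta$. The line $f_0+kf_1$ consists of solutions and meets each hyperplane in \eqref{eq:RR} only once, so its general member has polar divisor $\delta$.
\end{proof}

\begin{rmk}
Together with Corollary~\ref{cor:criterion}, the theorem lists the polar divisors of $p$-closed turbulent foliations for every pair $(A,E)$. The divisors in \cite[Theorem 1.9.5]{AG} are divisible by $p$ and have degree greater than $2$, so they meet the conditions of both (2) and (3).
\end{rmk}

\section{Families of smooth foliations}

The characteristic of $k$ is again arbitrary. We keep the notation $E$, $Y$, $\tau$ of \S\ref{sec:maps}, and let $d\geq2$.

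\subsection{The space $\WW^\circ_{Y,d}$}\label{sec:W}
We recall the construction of \cite[\S2.1]{AG}. The symmetric power $\Sym^dY$ is smooth and irreducible of dimension $d$, and its $S$-points are the relative effective Cartier divisors $\delta\subset Y\times S$ of degree $d$ \cite[Proposition 3.2 and Theorem 3.13]{Milne}. A line bundle of degree $d$ on $Y$ has $h^0=d$ and $h^1=0$. So, for the universal divisor, the direct image of $\calO(\delta)$ on $\Sym^dY$ is locally free of rank $d$ and commutes with base change \cite[\S5]{MumfordAV}. The $S$-points of its total space $\WW_{Y,d}$ are thus the pairs $(\delta,f)$ with $f\in H^0(Y\times S,\calO(\delta))$.

The common zero locus of the universal sections $1$ and $f$ of $\calO(\delta)$ has closed image in $\WW_{Y,d}$, because $Y$ is proper. Let $\WW^\circ_{Y,d}$ be the complement of that image. Its $S$-points are the pairs for which $1$ and $f$ generate $\calO(\delta)$. Its fiber over a geometric point of $\Sym^dY$ is \eqref{eq:RR}, formed over the field of that point. Being a non-empty open subset of a vector bundle of rank $d$ over $\Sym^dY$, it is smooth and irreducible of dimension $2d$.

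The following is essentially \cite[Proposition 2.1.3]{AG}.

\begin{lem}\label{lem:W}
The rule $(\delta,f)\mapsto(f:1)$ is a bijection, natural in $S$, from $\WW^\circ_{Y,d}(S)$ to the set of morphisms $\Psi\colon Y\times S\to\PP^1$ that have degree $d$ on every $Y\times\{s\}$.
\end{lem}

\begin{proof}
Such a morphism is given by a line bundle $\calL$ and generating sections $s_0,s_1$. It is non-constant on each $Y\times\{s\}$, so $s_1$ is a nonzero section on each of these integral curves. By the local criterion for flatness \cite[Corollary to Theorem 22.5]{Matsumura}, the zero scheme $\delta$ of $s_1$ is a relative effective Cartier divisor, and it has degree $d$. There is a unique isomorphism $\calL\cong\calO(\delta)$ taking $s_1$ to $1$; let $f$ be the image of $s_0$. This construction is inverse to the given rule.
\end{proof}

\subsection{The components of the Quot scheme}\label{sec:quot}
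Fix an ample divisor $H$ on $A$. Flat families of quotients of $\calT_A$ with Hilbert polynomial $P$ are represented by a projective scheme, and the invertible quotients by an open subscheme $\Quot^{P,\circ}$ of it \cite[Theorem 2.2.4 and Lemma 2.1.8]{HL}.

Write $\WW^\circ=\WW^\circ_{Y,d}$, and let $\Psi^{\rm univ}\colon Y\times\WW^\circ\to\PP^1$ be the universal morphism of Lemma~\ref{lem:W}. By \S\ref{sec:maps}, the composite $\Psi^{\rm univ}\circ(\tau\times1)$ classifies a family of invertible quotients of $\calT_A$. Its member at $(\delta,f)$ is $\calO_A(\tau^*\delta)$. The divisor $\tau^*\delta$ is numerically equivalent to $dE$, and $E^2=0$. By Riemann--Roch on $A$, the Hilbert polynomial is therefore
\begin{equation}\label{eq:hilb}
P(t)=\tfrac12(tH+dE)^2=\tfrac12(H^2)\,t^2+d\,(E\cdot H)\,t ,
\end{equation}
and the family defines a morphism $\rho\colon\WW^\circ\to\Quot^{P,\circ}$. The polynomial $n^6t^2+n^4dt$ of \cite{AG} is the one obtained from their choice of $H$.

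\begin{thm}\label{thm:main}
The morphism $\rho$ is an isomorphism of schemes from $\WW^\circ_{Y,d}$ onto a connected component of $\Quot^{P,\circ}$. In particular its image is an irreducible component, smooth of dimension $2d$. Each geometric fiber of the projection from this component to $\Sym^dY$ is an affine $d$-space with finitely many hyperplanes removed.
\end{thm}

\begin{proof}
Let $S$ be the connected component of $\Quot^{P,\circ}$ that contains the image of $\rho$, regarded as an open subscheme. Let $\Phi\colon A\times S\to\PP^1$ classify the universal quotient. By the definition of $\rho$,
\begin{equation}\label{eq:rho}
\Phi\circ(1\times\rho)=\Psi^{\rm univ}\circ(\tau\times1).
\end{equation}
The morphism $\tau\times1\colon A\times S\to Y\times S$ is flat and projective, its fibers are integral, and its base is connected. Flat base change gives $(\tau\times1)_*\calO=\calO$. By \eqref{eq:rho}, $\Phi$ is constant on the fiber $E\times\{s\}$ for any $s$ in the image of $\rho$. Lemma~\ref{lem:rigid} therefore yields a morphism $\Psi\colon Y\times S\to\PP^1$ with
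\[
\Phi=\Psi\circ(\tau\times1).
\]
The degree of $\Psi^*\calO(1)$ on $Y\times\{s\}$ is independent of $s$, and equals $d$ on the image of $\rho$. By Lemma~\ref{lem:W}, $\Psi$ corresponds to a morphism $\mu\colon S\to\WW^\circ$.

The composite $\rho\circ\mu$ corresponds to $\Psi\circ(\tau\times1)=\Phi$, so it is the identity of $S$. The composite $\mu\circ\rho$ corresponds to $\Psi\circ(1\times\rho)$. By \eqref{eq:rho}, this morphism and $\Psi^{\rm univ}$ have the same pullback to $A\times\WW^\circ$, so they agree by the uniqueness in Lemma~\ref{lem:rigid}. Hence $\mu\circ\rho$ is the identity too. The remaining assertions are the properties of $\WW^\circ$ established in \S\ref{sec:W}.
\end{proof}

\begin{cor}\label{cor:all}
For $m\geq0$ put $P_m(t)=\tfrac12(H^2)t^2+mt$. Then $\Quot^{P_0,\circ}\cong\PP^1$, and for $m>0$
\[
\Quot^{P_m,\circ}\;\cong\coprod_{\substack{E\subset A,\ d\geq2\\ d\,(E\cdot H)=m}}\WW^\circ_{A/E,\,d}.
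\]
For every other polynomial $P$, the scheme $\Quot^{P,\circ}$ is empty. In particular, $E$ and $d$ are constant in any connected family of turbulent foliations.
\end{cor}

\begin{proof}
A linear foliation has quotient $\calO_A$, with Hilbert polynomial $P_0$. A non-constant function on an elliptic curve has degree at least $2$. So by Theorem~\ref{thm:class}, each turbulent foliation lies in the image of exactly one of the spaces $\WW^\circ_{A/E,d}$, and by \eqref{eq:hilb} its polynomial is $P_m$ with $m=d\,(E\cdot H)>0$. Theorem~\ref{thm:main} now gives everything except the description of $S=\Quot^{P_0,\circ}$.

All points of $S$ are linear foliations. Apply Lemma~\ref{lem:rigid} to $A\times S\to S$, over each connected component of $S$. It shows that the universal classifying morphism comes from a morphism $S\to\PP^1$. This is inverse to the morphism $\PP^1\to S$ that corresponds to the projection $A\times\PP^1\to\PP^1$.
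\end{proof}

We end by recovering \cite[Corollary 2.2.3]{AG}.

\begin{cor}
In characteristic $p>0$, the $p$-closed foliations form a closed subset $\calZ_{Y,d}$ of $\WW^\circ_{Y,d}$. The points of its image in $\Sym^dY$ are the divisors listed in the part of Theorem~\ref{thm:poles} that corresponds to $(A,E)$.
\end{cor}

\begin{proof}
Away from the universal divisor, the universal $f$ is a regular function on $Y\times\WW^\circ_{Y,d}$. So is the left side of \eqref{eq:ode}, with $\partial$ acting along $Y$. Let $V$ be the open set on which the latter function is defined and nonzero. By Proposition~\ref{prop:ode}, the foliations that are not $p$-closed are the points of the image of $V$ in $\WW^\circ_{Y,d}$. That image is open, since the projection is flat. The second assertion follows from Corollary~\ref{cor:criterion} and Theorem~\ref{thm:poles}.
\end{proof}

\end{document}
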